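# A Characterization of Calibrated Scoring Rule Posteriors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which Scoring Rules (SRs) yield generalized Bayesian posteriors with correct asymptotic frequentist coverage. A smooth proper SR is calibrated in all well-specified models if and only if it is, up to scale, the log score of the Kullback–Leibler projection onto an affine family of densities. Tuning the learning rate does not enlarge this class once two parameters can be identified, even if the rate depends on the model and on the true parameter. It follows that the log score is the only strictly proper SR which can be calibrated. Further, no non-constant SR with an unbiased estimate from a fixed number of simulations can be calibrated. The class nevertheless contains rules suited to Likelihood-Free Inference (LFI). With them, we construct a posterior which respects Bayesian additivity, needs no learning rate, is calibrated and outlier-robust, and can be made arbitrarily close to efficient. Its gradient has an unbiased, finite-variance estimate based on a random number of simulations with finite mean.

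## 1 Introduction

This work concerns uncertainty quantification for a model $P_\theta$ whose likelihood is unavailable, or is too sensitive to outliers to be used. Given independent observations $y_1,\dots,y_n$, a prior $\pi$ and a proper scoring rule $S$, the *scoring rule posterior* is

$$\pi_S(\theta\mid \mathbf y_n)\propto\pi(\theta)\exp\Big\{-w\sum_{i=1}^n S(P_\theta,y_i)\Big\},\tag{1}$$

where $w>0$ is the learning rate. The update is additive, or *coherent*: yesterday's posterior can serve as today's prior (Bissiri et al., 2016). Pacchiardi, Khoo and Dutta (2021) made it the basis of an LFI method. They use the energy and kernel scores, which are robust and can be estimated without bias from simulations.

They also identify a drawback. Credible sets from (1) generally have the wrong coverage, even in large samples and when the model is correct. Two remedies are in use. One is to tune $w$ (Lyddon et al., 2019; Syring and Martin, 2019), which calibrates all directions of the parameter only if two information matrices happen to be proportional. The other is to replace (1) by a corrected update. Frazier, Drovandi and Kohn (2023) do so, and observe that both their correction and the earlier ones give up coherence.

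This leaves a basic question: which scoring rules give a calibrated posterior in every model? We answer it for smooth scoring rules on an arbitrary sample space.

The calibrated rules are the *projected log scores*. These replace $P$ by its Kullback–Leibler projection onto a fixed affine family of densities, and apply the log score to the result (Theorem 1). For any other rule able to identify two parameters, there is a two-parameter model which no learning rate calibrates (Theorem 2). This excludes every strictly proper rule except the log score. It also excludes every non-constant rule with a fixed-size unbiased estimate and, on finite spaces, every composite likelihood which is not a partial likelihood.

The characterization is also constructive. Projection onto a finite-dimensional affine family is a concave problem involving only expectations under $P_\theta$, so it can be carried out by simulation. We use this to obtain a likelihood-free posterior which is at once coherent, calibrated, robust and nearly efficient (Theorems 3 to 5).

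The paper is organized as follows. Sec. 2 defines calibration and the projected log score. Sec. 3 states the characterization and Sec. 4 develops the likelihood-free posterior. We discuss earlier work in Sec. 5 and conclude in Sec. 6. All proofs are in Appendix A.

### 1.1 Notation

We fix a probability space $(\mathcal X,\nu)$ and write $\mathcal B=L^\infty(\nu)$ and $\langle f,f'\rangle=\int ff'\,d\nu$. The set $\mathcal B_+$ consists of the functions in $\mathcal B$ with positive essential infimum. We identify a distribution $P$ with its density $p$ with respect to $\nu$. Identities between functions of $y$ hold $\nu$-almost everywhere. The symbol $D$ denotes the Fréchet derivative. Observations are denoted by $Y$ or $y$, and simulations by $X$.

## 2 Calibration of scoring rule posteriors

### 2.1 Background definitions

Let $\mathcal P$ be a nonempty, connected, relatively open subset of the probability densities in $\mathcal B_+$. It may contain all of them, or be an arbitrarily small neighbourhood of one distribution.

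A scoring rule is *proper* if $\mathbb E_P[S(P',Y)-S(P,Y)]\ge0$ for all $P,P'\in\mathcal P$. It is *strictly proper* if equality forces $P'=P$. Adding a function of $y$ alone to $S$ does not change (1), and we call two rules *equivalent* when they differ in this way.

We call $S$ *regular* if it is equivalent to a rule for which $p\mapsto S(P,\cdot)$ is a $C^2$ map from $\mathcal P$ to $\mathcal B$. Regular rules include the log score, composite likelihoods and kernel scores with bounded kernel. The energy score is regular if $\nu$ has a first moment. Density power scores are regular if $\nu$ has a bounded Lebesgue density. The Dawid–Sebastiani score is regular if $\nu$ has bounded support and nonsingular covariance.

In Secs. 2 and 3, a *model* is a $C^2$ map $\theta\mapsto p_\theta$ from an open subset of $\mathbb R^d$ to $\mathcal P$. At a true value $\theta_0$, set

$$H=\mathbb E_{\theta_0}\big[\nabla_\theta^2S(P_{\theta_0},Y)\big],\qquad J=\mathbb E_{\theta_0}\big[\nabla_\theta S(P_{\theta_0},Y)\,\nabla_\theta S(P_{\theta_0},Y)^\top\big].$$

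We say that $S$ *identifies* the model at $\theta_0$ if $H$ is positive definite.

Under standard conditions, (1) is asymptotically normal with covariance $(nwH)^{-1}$, while its centre has sampling covariance $H^{-1}JH^{-1}/n$ (Chernozhukov and Hong, 2003; Miller, 2021). Credible intervals for all linear functions of $\theta$ therefore have their nominal limiting coverage exactly when these two matrices agree. This motivates the following definition.

**Definition 1.** The learning rate $w$ *calibrates* an identified model at $\theta_0$ if $H=wJ$.

The same condition governs a data-driven learning rate which converges in probability to $w$.

### 2.2 The projected log score

A *flat family* is a set $\mathcal Q=(q_0+V)\cap\mathcal B_+$, where $q_0\in\mathcal B_+$ and $V$ is a linear subspace of $\mathcal B$ of any dimension.

**Definition 2.** Suppose that, for every $P\in\mathcal P$, the function $q\mapsto\mathbb E_P\log q(Y)$ has a maximizer $q_P$ in the flat family $\mathcal Q$. The *projected log score* is

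$$S_{\mathcal Q}(P,y)=-\log q_P(y).$$

This rule is proper by construction. By strict concavity, $q_P$ is the unique element of $\mathcal Q$ satisfying

$$\langle p/q_P,v\rangle=0\qquad\text{for all }v\in V.\tag{2}$$

In particular, all members of $\mathcal Q$ are probability densities with respect to the measure $(p/q_P)\nu$. Hence $q_P$ is a Kullback–Leibler projection of $P$.

Taking all densities gives the log score. Taking all densities which are functions of a statistic gives the marginal likelihood of that statistic. Conditional likelihoods and the partial likelihoods of Cox (1975) are further examples.

**Remark 1 (The class is larger than the partial likelihoods).** On three points, take $q=(\lambda,\,1-\lambda,\,(1+\lambda)/3)$. The uniform distribution projects to $\lambda=1/\sqrt3$, while $(1/6,1/3,1/2)$ projects to $\lambda=1/2$. A ratio of partial likelihoods at two rational distributions is rational, so this score is not a partial likelihood.

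## 3 Characterization of calibrated scoring rules

Throughout this section, $S$ is regular and proper.

### 3.1 Fixed learning rate

**Theorem 1.** *For $w>0$, the following statements are equivalent.*

*(a) The rate $w$ calibrates every model at every point where $S$ identifies it.*

*(b) For all $P,P'\in\mathcal P$,*
$$\mathbb E_P\exp\{wS(P,Y)-wS(P',Y)\}=1.$$

*(c) The rule $wS$ is equivalent to a projected log score.*

*In (a), it is enough to consider one-parameter models.*

The proof is in Appendix A.2. The implications (c) ⇒ (b) ⇒ (a) are simple and essentially known (Sec. 5). The new part is that (a), an infinitesimal condition, forces the global form (c).

**Remark 2 (Calibration yields a true likelihood).** By (b), the measures
$$Q_\theta=\exp\{wS(P_{\theta_0},\cdot)-wS(P_\theta,\cdot)\}\,P_{\theta_0}$$
are probability distributions, and $Q_{\theta_0}=P_{\theta_0}$. A calibrated SR posterior is therefore the ordinary Bayes posterior of a well-specified model $\{Q_\theta\}$. This model depends on the unknown truth, although the posterior does not.

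### 3.2 Tuned learning rate

In practice, $w$ is selected separately for each problem. We now let it be chosen by an oracle who knows both the model and the true parameter.

**Theorem 2.** *Assume that $S$ identifies some two-parameter model at some point. Suppose that every two-parameter model, at every point where $S$ identifies it, is calibrated by some learning rate. Then a single rate $w$ works in all cases, and $wS$ is equivalent to a projected log score.*

The proof is in Appendix A.3. Two parameters are needed, since $w=H/J$ calibrates any one-parameter model. The proof only uses models of the form $p(1+\theta^\top f)$ with $f$ bounded, so the conclusion is not caused by pathological models.

### 3.3 Consequences for popular scoring rules

We say that $S$ *can be calibrated* if it satisfies Theorem 1(a) for some $w$. By Theorem 2, allowing oracle tuning does not change this notion for rules which identify two parameters. The following corollaries are proved in Appendix A.4.

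**Corollary 1.** *A strictly proper rule can be calibrated if and only if it is equivalent to a positive multiple of the log score.*

Any calibrated alternative to the likelihood must therefore give up strict propriety. It may still separate the distributions of a given model, as we will see in Sec. 4.

**Corollary 2.** *Suppose that $S(P,y)=\mathbb E\,\hat S(X_1,\dots,X_m,y)$ for a fixed $m$, where the $X_j$ are independent draws from $P$. If $S$ can be calibrated, then it does not depend on $P$. If $S$ identifies some two-parameter model, then every $P$ in an open dense subset of $\mathcal P$ lies on an identified two-parameter model which no learning rate calibrates at $P$.*

This covers the energy score, every bounded kernel, and all their higher-order analogues. Their miscalibration cannot be removed for all models by a better choice of kernel.

For the next result, let $\mathcal X$ be finite. A weighted sum of marginal and conditional log scores can be written as

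$$S(P,y)=-\sum_{\emptyset\neq B\subseteq\mathcal X}c_B\mathbf 1_B(y)\log P(B),\qquad\sum_Bc_B\mathbf 1_B=0.\tag{3}$$

A *partial likelihood* is obtained by splitting $\mathcal X$ recursively along a tree. One factorizes $P(\{y\})$ into the conditional probabilities of the successive splits, and retains the factors at a chosen set of nodes.

**Corollary 3.** *A proper rule of the form (3) can be calibrated if and only if it is a positive multiple of a negative log partial likelihood.*

The LFI literature also uses a Bayesian notion of calibration (Fearnhead and Prangle, 2012). Draw $\theta$ from the prior and the data from $P_\theta$. We call the posterior *Bayes calibrated* if the conditional law of $\theta$, given the reported posterior, is the reported posterior.

**Corollary 4.** *The posterior (1) is Bayes calibrated for one observation and every uniform two-point prior on $\mathcal P$ if and only if $wS$ is equivalent to $-\log\mathbb E_\nu[p\mid\mathcal G]$ for a fixed $\sigma$-field $\mathcal G$.*

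Thus Bayesian calibration permits only conditioning on a summary of each observation. Frequentist calibration permits the larger class of Theorem 1.

## 4 A calibrated posterior for likelihood-free inference

Let $\mathcal X$ now be a separable metric space. A *soft partition* is a measurable map $g=(g_1,\dots,g_K)$ with $g_j\ge0$ and $\sum_jg_j=1$. Its *cores* are the sets $C_j=\{g_j=1\}$. Its *mesh* is the largest diameter of the sets $\{g_j>0\}$.

Suppose that $P$ charges every core. Then $\mathbb E_P\log\lambda^\top g(X)-\sum_j\lambda_j$ is strictly concave on $(0,\infty)^K$ and tends to $-\infty$ at the boundary and at infinity. Its maximizer $\lambda(P)$ is the unique positive solution of

$$\mathbb E_P\Big[\frac{g_j(X)}{\lambda^\top g(X)}\Big]=1,\qquad j=1,\dots,K.\tag{4}$$

Multiplying (4) by $\lambda_j$ shows that $\lambda_j(P)\ge P(C_j)$ and $\sum_j\lambda_j(P)=1$. We define

$$S_g(P,y)=-\log\lambda(P)^\top g(y).$$

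This is the projected log score of the family $\{\lambda^\top g:\lambda_j>0,\ \sum_j\lambda_j=1\}$. It involves $P$ only through the expectations in (4).

We write $\lambda(\theta)=\lambda(P_\theta)$ and $q_\theta=\lambda(\theta)^\top g$, and denote by $\pi_g$ the posterior (1) with $S=S_g$ and $w=1$. The model densities need no longer be bounded. We use the following assumptions.

- **A1.** The set $\Theta\subset\mathbb R^d$ is compact, and $P_\theta(C_j)\ge\beta>0$ for all $\theta$ and $j$.
- **A2.** The map $\theta\mapsto\sqrt{p_\theta}$ is $C^1$ into $L^2$ on a neighbourhood of $\Theta$, and is injective on $\Theta$. The Fisher information $I(\theta)$ is nonsingular on $\Theta$.
- **A3.** The true value $\theta_0$ is interior to $\Theta$, and the prior has a continuous positive density near $\theta_0$.

### 4.1 Asymptotic normality and efficiency

Let $s_\theta$ be the Fisher score. Let $\psi_\theta$ be its coordinatewise projection in $L^2(P_\theta)$ onto the span of the functions $g_j/q_\theta$. Set $I_g(\theta)=\mathbb E_\theta[\psi_\theta\psi_\theta^\top]$.

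**Theorem 3.** *The following two statements hold.*

*1. Assume A1–A3. Suppose that $I_g(\theta_0)$ is nonsingular and that $\lambda(\theta)\ne\lambda(\theta_0)$ for $\theta\ne\theta_0$. Let $\pi_g^*$ be the posterior law of $\sqrt n(\theta-\theta_0)$. Then, in probability under $P_{\theta_0}$,*
$$\big\|\pi_g^*-\mathcal N\big(\Delta_n,I_g(\theta_0)^{-1}\big)\big\|_{TV}\to0,$$
*where $\Delta_n$ converges in distribution to $\mathcal N(0,I_g(\theta_0)^{-1})$.*

*2. Assume A2 and fix $\eta\in(0,1)$. There is $\delta>0$ such that, for every soft partition of mesh at most $\delta$ satisfying A1, the map $\lambda$ is injective on $\Theta$ and*
$$(1-\eta)I(\theta)\preceq I_g(\theta)\preceq I(\theta)\qquad\text{for all }\theta\in\Theta.$$

The proof is in Appendix A.5. In part 1, the posterior covariance and the sampling covariance agree however coarse the partition is, provided it identifies the parameter.

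**Remark 3 (Choice of the partition).** On Euclidean space, use the metric obtained by applying $\arctan$ to each coordinate. Products of smooth univariate partitions of unity then give soft partitions of arbitrarily small mesh whose cores have nonempty interior. Under A2, these satisfy A1 if every $P_\theta$ has full support. Their size grows exponentially with the data dimension, but only the efficiency statement requires a small mesh.

### 4.2 Finite-sample coverage and robustness

**Theorem 4.** *Assume A1. The following two statements hold.*

*1. For every $\theta_0$ with $\pi(\theta_0)>0$ and every $\alpha\in(0,1)$,*
$$P_{\theta_0}\big\{\pi_g(\theta_0\mid\mathbf Y_n)>\alpha\,\pi(\theta_0)\ \text{ for all }n\big\}\ge1-\alpha.$$

*2. Replacing any $r$ observations by arbitrary values multiplies the posterior density, at every $\theta$, by a factor between $\beta^{2r}$ and $\beta^{-2r}$.*

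The proof is in Appendix A.6. Neither statement requires smoothness or identifiability.

### 4.3 Unbiased gradient estimates

Stochastic-gradient samplers require an unbiased estimate of $\nabla_\theta S(P_\theta,y)$. Corollary 2 prevents us from obtaining one by differentiating a fixed-size unbiased estimate of the score. We use a random number of simulations instead, following the multilevel device of Blanchet and Glynn (2015).

- **A4.** The simulator is $X=x_\theta(\xi)$, where the law of $\xi$ does not depend on $\theta$. Near the parameter value considered, $\theta\mapsto g(x_\theta(\xi))$ is $C^1$. Its Jacobian $\dot g$ is bounded there by $L(\xi)$, with $\mathbb EL^4<\infty$.

Differentiating (4) gives

$$\nabla_\theta S_g(P_\theta,y)=-\frac{\dot\lambda^\top g(y)}{\lambda^\top g(y)},\qquad
\dot\lambda=\Big(\mathbb E\frac{gg^\top}{(\lambda^\top g)^2}\Big)^{-1}\mathbb E\,b_\lambda,\qquad
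b_\lambda=\frac{\dot g}{\lambda^\top g}-\frac{g\lambda^\top\dot g}{(\lambda^\top g)^2}.\tag{5}$$

For a batch of simulations, let $\hat G$ be the result of replacing the expectations in (4) and (5) by batch averages. We set $\hat G=0$ if the batch misses a core.

Fix $m\ge1$. Draw $N\in\{0,1,\dots\}$ with probabilities $\gamma_r=(1-2^{-3/2})2^{-3r/2}$, run $2^{N+1}m$ simulations, and return

$$\hat G(\text{first }m)+\frac1{\gamma_N}\Big\{\hat G(\text{all})-\tfrac12\hat G(\text{first half})-\tfrac12\hat G(\text{second half})\Big\}.\tag{6}$$

**Theorem 5.** *Under A1 and A4, the estimate (6) is unbiased for $\nabla_\theta S_g(P_\theta,y)$, and its variance is bounded uniformly in $y$. It uses fewer than $4.5m$ simulations on average.*

The proof is in Appendix A.7. The same simulations and fitted weights serve all $n$ observations.

## 5 Related approaches

The identity $H=J$ is the second Bartlett identity, also called information unbiasedness (Lindsay, 1982). It is known to hold for marginal, conditional and partial likelihoods (Cox, 1975), and to fail in general for scoring rules (Dawid, Musio and Ventura, 2016). Chernozhukov and Hong (2003) identified its role for quasi-posteriors. We know of no earlier description of the rules which satisfy it.

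Learning-rate selection remains an active subject. Recent methods target one functional (Tanaka, 2026) or average marginal coverage (Sugasawa, 2026). It is well understood that one rate need not calibrate several parameters; Jewson (2026) gives a review. Theorem 2 identifies the rules for which one rate always can. Curvature adjustments (Giummolè et al., 2019) and the posterior of Frazier, Drovandi and Kohn (2023) obtain calibration outside the form (1). The latter also covers misspecified models, which our coverage results do not.

Among characterizations, Bernardo (1979) derives the log score from locality, whereas Corollary 1 derives it from coverage. McAlinn and Takanashi (2026) show that a loss-based update coincides with Bayesian conditioning exactly when the loss is a scaled negative log-likelihood, up to a data-only term. In Theorem 1, a likelihood representation is deduced from asymptotic coverage alone. Van Erven, Reid and Williamson (2012) characterize mixability by an inequality between the curvature of a proper loss and that of the log score. Calibration is the case in which all relative curvatures equal $0$ or $1/w$.

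Several ingredients of the sufficiency direction are known. Identity (2) is the equality case of the optimality condition for projections onto convex families (Li, 1999). Likelihoods which are linear in the parameter satisfy the Bartlett identities, as in the dual likelihood of Mykland (1995). The measures in Remark 2 appear in Kleijn and van der Vaart (2006). Theorem 4(1) is the prior–posterior ratio argument of Waudby-Smith and Ramdas (2020). Step 2 in the proof of Theorem 2 adapts the classical argument that a totally umbilical surface has constant curvature.

Finally, $\pi_g$ is an auxiliary-likelihood posterior in the sense of Drovandi, Pettitt and Lee (2015), and Theorem 1 explains why a flat auxiliary family is the right choice. When the $g_j$ are indicators, $\pi_g$ is the classical grouped-data posterior. Overlapping features retain its frequentist calibration and also permit differentiation through the simulator.

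## 6 Conclusion

We showed that the regular proper scoring rules with calibrated posteriors are exactly the projected log scores. For rules which identify two parameters, learning-rate tuning creates no further examples. Calibration therefore excludes fixed-size unbiased estimation and, apart from the log score, strict propriety. It is compatible with coherence, robustness, near-efficiency and likelihood-free computation.

Our characterization concerns calibration across all models in a neighbourhood. Another rule may still be calibrated in a particular model, for instance by symmetry. Rules involving derivatives of the density fall outside our regularity class. We have not studied the numerical performance of $\pi_g$, or how to learn small soft partitions for high-dimensional data.

## Appendix A: Proofs of theoretical results

### A.1 Operator formulation and local structure

Choose the $C^2$ representative of $S$ and set $u(p)=-S(P,\cdot)$. Extend $u$ to the connected open cone $\mathcal C=\{cp:c>0,\ p\in\mathcal P\}\subset\mathcal B$ by $u(cp)=u(p)$. Write $A_p=Du(p)$.

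Propriety says that $p'\mapsto\langle p,u(p')\rangle$ is maximal at $p'=p$. The first-order condition and its derivative give

$$\langle p,A_ph\rangle=0,\qquad\langle k,A_ph\rangle=-\langle p,D^2u(p)(h,k)\rangle.\tag{7}$$

The form $\langle k,A_ph\rangle$ is therefore symmetric and, by the second-order condition, nonnegative. Define

$$T_pf=A_p(pf),\qquad(f,f')_p=\langle p,ff'\rangle.$$

Then $T_p$ is a bounded operator on $\mathcal B$ and is $C^1$ in $p$. It is symmetric and nonnegative for $(\cdot,\cdot)_p$. Homogeneity gives $T_p1=0$ and $T_{cp}=T_p$. By the Cauchy–Schwarz inequality, $(f,T_pf)_p=0$ implies $T_pf=0$.

For a model through $p$ with Fisher scores $f_1,\dots,f_d$, equation (7) yields

$$H_{ij}=(f_i,T_pf_j)_p,\qquad J_{ij}=(T_pf_i,T_pf_j)_p.\tag{8}$$

Any bounded centred functions $f_i$ occur as the scores of the model $p(1+\theta^\top f)$. By polarization, Theorem 1(a), whether for all models or only for one-parameter models, is thus equivalent to $wT_p^2=T_p$ for all $p$.

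For the rest of this subsection, suppose that

$$\Pi_p=w(p)T_p\ \text{ is a projection}\tag{9}$$

on an open subset of $\mathcal C$, where $w(\cdot)$ is positive and $C^1$. Put

$$R_p=\operatorname{range}\Pi_p=\operatorname{range}A_p,\qquad Z_p=p\ker\Pi_p=\ker A_p.$$

These subspaces are closed, and $\mathcal B=pR_p\oplus Z_p$. Since $\Pi_p$ is symmetric, each of $R_p$ and $Z_p$ is the annihilator of the other for $\langle\cdot,\cdot\rangle$.

**Lemma 1.** *Assume (9) near $p_0$, and write $R=R_{p_0}$ and $Z=Z_{p_0}$. Near $p_0$, we have $u=U\circ t$, where $t(p)=\Pi_{p_0}(u(p)-u(p_0))$ and $U$ is a $C^2$ map on a ball in $R$ with $DU(0)a=a$. For $z\in Z$, define bilinear forms on $R$ by*

$$\mathsf J_z(a,b)=\langle z,ab\rangle,\qquad\mathsf H_z(a,b)=-\langle z,D^2U(0)(a,b)\rangle.$$

*Then, for every $p\in Z$ close to $p_0$,*

$$\mathsf H_p=w(p)\,\mathsf J_p.\tag{10}$$

*Proof.* Let $\zeta$ be the linear projection onto $Z$ along $p_0R$. Since $Dt(p_0)=A_{p_0}$, the map $(t,\zeta)$ has invertible derivative at $p_0$. It is therefore a $C^2$ chart from a neighbourhood of $p_0$ onto a product of balls in $R\times Z$.

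Shrink the chart so that $\|\Pi_p-\Pi_{p_0}\|<1$ on it. Then $\Pi_{p_0}$ is injective on $R_p$, so $Dt(p)=\Pi_{p_0}A_p$ has the same kernel as $A_p$. In the chart, $u$ therefore does not depend on the second coordinate. This gives $u=U\circ t$. Differentiating at $p_0$ gives $DU(0)a=a$.

As $Dt(p)$ maps onto $R$, the first identity in (7) becomes

$$\langle p,DU(t(p))b\rangle=0\qquad\text{for all }b\in R.\tag{11}$$

If $t(p)=0$, then (11) shows that $p\in Z$, so $\zeta(p)=p$. The fibre $\{t=0\}$ is consequently a ball in $Z$ around $p_0$. On this fibre, $A_p=Dt(p)$ and hence $R_p=R$.

Differentiate (11) at a point of the fibre, in the direction $pa$ with $a\in R$. Since $A_p(pa)=a/w(p)$, we obtain $\mathsf J_p(a,b)-\mathsf H_p(a,b)/w(p)=0$. ∎

### A.2 Proof of Theorem 1

Rescale $S$ so that $w=1$.

**(c) ⇒ (b).** Take $v=q_{P'}-q_P$ in (2).

**(b) ⇒ (a).** Differentiate $\langle p,e^{u(p+sh)-u(p)}\rangle=1$ twice at $s=0$. With (7), this gives $\langle p,(A_ph)^2\rangle=\langle h,A_ph\rangle$. Hence $T_p^2=T_p$.

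**(a) ⇒ (c).** Condition (9) holds on $\mathcal C$ with $w\equiv1$. Fix $p_0$ and apply Lemma 1. Both sides of (10) are now linear in $p$, so $\mathsf H_z=\mathsf J_z$ for all $z\in Z$. Since $R$ is the annihilator of $Z$,

$$D^2U(0)(a,b)+ab\in R\qquad\text{for all }a,b\in R.$$

Put $q(p)=e^{u(p)}$ and $V_p=q(p)R_p=\operatorname{range}Dq(p)$. With $a=A_{p_0}h$ and $b=A_{p_0}k$, the chain rule gives

$$D^2q(p_0)(h,k)=q(p_0)\big\{ab+D^2U(0)(a,b)+D^2t(p_0)(h,k)\big\}\in V_{p_0}.\tag{12}$$

This holds at every $p_0\in\mathcal C$. We deduce that $V_p$ does not depend on $p$.

The operator $E_pf=q(p)\,\Pi_p(f/q(p))$ is a projection onto $V_p$ and is $C^1$ in $p$. Consider a segment $p_s$ in $\mathcal C$ and write $E_s=E_{p_s}$. Differentiating $(\mathrm{Id}-E_s)Dq(p_s)h=0$ and using (12) gives $\dot E_sE_s=0$.

For $v\in V_{p_0}$, the function $r_s=(\mathrm{Id}-E_s)v$ thus solves $\dot r_s=-\dot E_sr_s$ with $r_0=0$. Hence $r_s=0$, which means $V_{p_0}\subseteq V_{p_s}$. Reversing the segment gives equality. By connectedness, $V_p$ is a fixed closed subspace $V$.

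Since $Dq$ takes values in $V$, every $q(p)$ lies in the flat family $(q(p_0)+V)\cap\mathcal B_+$. For $v\in V$, we have $v/q(p)\in R_p$, so (7) gives $\langle p/q(p),v\rangle=0$. This is (2), and therefore $q(p)=q_P$. ∎

### A.3 Proof of Theorem 2

We need two facts about subalgebras of $\mathcal B$. A subalgebra is not required to contain the constants.

**Lemma 2.** *Let $R\subset\mathcal B$ be a subspace of dimension at least two, equipped with an inner product. Suppose that $ab\in R$ whenever $a,b\in R$ are orthogonal. Then $\mathcal A=R+\operatorname{span}\{b^2\}$ is the same for all unit vectors $b\in R$, and is an algebra.*

*Proof.* For unit vectors $a$ and $b$, the vectors $a-b$ and $a+b$ are orthogonal, so $a^2-b^2\in R$. This proves the first claim. By polarization, $R\cdot R\subset\mathcal A$.

Given $a\in R$, choose a unit vector $b$ orthogonal to it. Then $b^2a=b(ba)\in R\cdot R$, and so $\mathcal A\cdot R\subset\mathcal A$. Applying this twice gives $\mathcal A\,b^2\subset\mathcal A$. ∎

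**Lemma 3.** *Let $\mathcal A$ and $\mathcal A'$ be weak-star closed subalgebras of $\mathcal B$. Suppose they are the ranges of projections $E$ and $E'$ with $\|E-E'\|<1/2$. Then $\mathcal A=\mathcal A'$.*

*Proof.* For $f\in\mathcal A$ and $c>0$, the indicator $\mathbf 1\{f>c\}$ is a bounded pointwise limit of polynomials in $f$ without constant term. It therefore lies in $\mathcal A$. It follows that $\mathcal A$ is the norm-closed span of the indicators it contains. The same holds for $\mathcal A'$.

If $\chi\in\mathcal A$ is an indicator, then $\|E'\chi-\chi\|_\infty<1/2$. Hence $\chi=\mathbf 1\{E'\chi>1/2\}\in\mathcal A'$. Thus $\mathcal A\subseteq\mathcal A'$, and the argument is symmetric. ∎

*Proof of Theorem 2.* The set $O=\{p\in\mathcal C:\operatorname{rank}T_p\ge2\}$ is open, and it is nonempty by (8). For $p\in O$ and $T_pf\ne0$, consider the ratio

$$(f,T_pf)_p\big/(T_pf,T_pf)_p.$$

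If $T_pf$ and $T_pf'$ are linearly independent, the centred versions of $f$ and $f'$ are the scores of an identified two-parameter model. Their ratios then agree by assumption. If $T_pf$ and $T_pf'$ are proportional, the ratios agree by the symmetry of $T_p$.

The ratio is thus a number $w(p)>0$, and (9) holds on $O$. Evaluating the ratio at a locally fixed $f$ shows that $w$ is $C^1$. We prove that $Dw(p)$ vanishes on each summand of $\mathcal B=Z_p\oplus pR_p$.

**Step 1: $Dw(p)$ vanishes on $Z_p$.** The set $O'$ of points where this fails is open. Suppose that it contains a point $p_0$, and use the notation of Lemma 1.

Assume first that some $z\in Z$ has $\mathsf J_z$ linearly independent of $\mathsf J_{p_0}$. Write $w_\epsilon=w(p_0+\epsilon z)$. For small $\epsilon\neq0$, (10) gives

$$\mathsf H_z=\frac{w_\epsilon-w_0}{\epsilon}\,\mathsf J_{p_0}+w_\epsilon\,\mathsf J_z.$$

The coefficients are unique, so $w_\epsilon$ is constant and $Dw(p_0)z=0$. Such vectors $z$ form the complement of a proper subspace, and hence span $Z$. This contradicts $p_0\in O'$.

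Therefore every $\mathsf J_z$ is a multiple of $\mathsf J_{p_0}$. If $a,b\in R$ satisfy $(a,b)_{p_0}=0$, then $ab$ annihilates $Z$, and so $ab\in R$. The same reasoning applies at every point of $O'$.

Fix a nonzero $a_0\in R$. For $p$ near $p_0$, put

$$e_p=(\mathrm{Id}-\Pi_p)\big((\Pi_pa_0)^2\big),\qquad\mathcal A_p=R_p+\operatorname{span}\{e_p\}.$$

By Lemma 2, $\mathcal A_p$ is an algebra. It is weak-star closed, since $R_p$ is an annihilator and we have added one dimension.

By (7), $p$ annihilates $R_p$. Hence $\langle p,e_p\rangle=\langle p,(\Pi_pa_0)^2\rangle>0$, and

$$f\mapsto\Pi_pf+\frac{\langle p,f\rangle}{\langle p,e_p\rangle}\,e_p$$

is a projection onto $\mathcal A_p$ which is continuous in $p$. Lemma 3 shows that $\mathcal A_p$ is a fixed algebra $\mathcal A$ near $p_0$.

Near $p_0$, then, $Du$ takes values in $\mathcal A$. So do $u-u(p_0)$ and $D^2U(0)$.

Any $z\in Z$ can be written as $cp_0+z'$ with $z'\in Z$ and $\mathsf J_{z'}=0$. Then $z'$ annihilates both $R$ and $a_0^2$, hence all of $\mathcal A$. This gives $\mathsf H_{z'}=0$. Consequently, $\mathsf H_z=w(p_0)\mathsf J_z$ for all $z\in Z$.

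By (10), $w$ is constant on a neighbourhood of $p_0$ in $Z$. This again contradicts $p_0\in O'$, so $O'$ is empty.

**Step 2: $Dw(p)$ vanishes on $pR_p$.** Write $A=A_p$ and $w=w(p)$. The form $F(h,k,l)=\langle h,D^2u(p)(k,l)\rangle$ is symmetric in $(k,l)$. It is also symmetric in $(h,k)$, being the derivative of the symmetric form $\langle h,Ak\rangle$.

Condition (9) reads $w\langle p,Ah\,Ak\rangle=\langle h,Ak\rangle$. Differentiating it in the direction $l$ gives

$$(Dw\,l)\langle p,Ah\,Ak\rangle+w\langle l,Ah\,Ak\rangle+F(wpAk,h,l)+F(wpAh,k,l)=F(h,k,l).$$

Take $h=pa$, $k=pb$ and $l=pc$ with $a,b,c\in R_p$. Then $wpAh=h$ and $wpAk=k$, so

$$w^{-2}\,Dw(pc)\,(a,b)_p=-w^{-1}\langle p,abc\rangle-F(pa,pb,pc),$$

where $Dw(pc)$ is the derivative of $w$ at $p$ in the direction $pc$.

The right side is symmetric in $a,b,c$. Given $c$, choose $a=b\ne0$ orthogonal to $c$, which is possible because $\dim R_p\ge2$. Symmetry gives

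$$Dw(pc)\,(a,a)_p=Dw(pa)\,(a,c)_p=0.$$

**Step 3: extension to $\mathcal C$.** Let $\Omega$ be a connected component of $O$. By Steps 1 and 2, $w$ is constant on $\Omega$.

If $p\in\mathcal C$ is a limit point of $\Omega$, then $wT_p$ is a projection at distance less than one from $wT_{p'}$ for some $p'\in\Omega$. It is therefore injective on $R_{p'}$ and has rank at least two. Thus $p\in O$, and hence $p\in\Omega$.

The set $\Omega$ is both open and closed in $\mathcal C$, so $\Omega=\mathcal C$. Theorem 1 now applies. ∎

### A.4 Proofs of the corollaries

Whenever a calibrating rate exists, we rescale $S$ so that $w=1$.

*Proof of Corollary 1.* The log score satisfies Theorem 1(b). Conversely, let $S$ be a strictly proper projected log score.

For $p'$ near $p$, set $p''=p'q_P/q_{P'}$. This is a density by Theorem 1(b), and it lies in $\mathcal P$ by continuity. The function $p''/q_P=p'/q_{P'}$ annihilates $V$, so (2) gives $q_{P''}=q_P$.

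Strict propriety forces $p''=p$. Thus $p/q_P$ is locally constant in $p$, hence constant on $\mathcal P$. So $S$ is equivalent to the log score. ∎

*Proof of Corollary 2.* Fix $p\in\mathcal P$. The map $h\mapsto u(p+h)-u(p)$, defined for small $h$ with $\int h\,d\nu=0$, is a polynomial of degree at most $m$. Its coefficients lie in $\mathcal B$ by interpolation. We extend it to all $h$ with zero integral.

Suppose that it has degree $M\ge1$, with top homogeneous part $u_M$. Compare top-degree terms in the first identity of (7) and in the symmetry of $A$. For $h,k,l$ with zero integral, we find

$$\langle h,Du_M(h)k\rangle=0,\qquad\langle k,Du_M(h)l\rangle=\langle l,Du_M(h)k\rangle.$$

Taking $l=h$ and using Euler's identity gives $M\langle k,u_M(h)\rangle=0$ for all such $k$. So $u_M(h)$ is constant in $y$.

Choose $h$ with $u_M(h)=c\ne0$. The function

$$s\mapsto\log\big\langle p,e^{u(p+sh)-u(p)}\big\rangle$$

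is real analytic on $\mathbb R$, and equals $cs^M+O(s^{M-1})$ as $s\to\infty$. Theorem 1(b) would make it vanish near zero, which is impossible. This proves the first claim.

Now suppose that $S$ identifies a two-parameter model. For suitable $h_1,h_2$, the determinant of $(\langle h_i,A_ph_j\rangle)_{i,j}$ is a nonzero polynomial in $p$. Hence $O\cap\mathcal P$ is open and dense in $\mathcal P$.

The subset of $O\cap\mathcal P$ where $T_p^2$ is proportional to $T_p$ is relatively closed. It contains no ball, since Theorem 2 and the first claim would make $S$ constant on that ball. At every other point of $O\cap\mathcal P$, the opening argument of the proof of Theorem 2 provides the required model. ∎

*Proof of Corollary 3.* Treat $p$ as a vector of masses. Then $A_p=\sum_Bc_B\mathbf 1_B\mathbf 1_B^\top/p(B)$. Calibration is the identity $A_p\operatorname{diag}(p)A_p=A_p$ between rational functions of $p$.

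Fix $B$ with $c_B\ne0$. Multiply the identity by $p(B)$ and restrict it to the hyperplane $p(B)=0$. Its $(x,y)$ entry, for $x\in B$ and $y\notin B$, gives

$$\sum_{C\ni y}c_C\,\frac{p(B\cap C)}{p(C)}=0\qquad\text{on }\{p(B)=0\}.\tag{13}$$

Suppose that some $C$ with $c_C\ne0$ crosses $B$, meaning that $B\cap C$, $B\setminus C$ and $C\setminus B$ are all nonempty. Take $y\in C\setminus B$.

The only indicator in $\operatorname{span}\{\mathbf 1_B,\mathbf 1_C\}$ which equals one at $y$ is $\mathbf 1_C$. So no other denominator in (13) is proportional to $p(C)$ on the hyperplane. Also, $\mathbf 1_{B\cap C}$ is not in this span, so the term for $C$ has a pole there. The pole cannot cancel, which contradicts (13).

The sets with $c_B\ne0$, together with $\mathcal X$ and the singletons, therefore form a tree under inclusion. For an internal node $B$, consider the functions which vanish outside $B$, are constant on each child, and have mean zero. By (3), $T_p$ acts on them as multiplication by

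$$e_B=-\sum_{C\supseteq B}c_C.$$

These spaces, together with the constants, span all functions. Hence $T_p$ is a projection exactly when every $e_B$ is $0$ or $1$.

Finally, let $\mathcal X=B_0\supset\dots\supset B_r=\{y\}$ be the branch leading to $y$. Summation by parts gives

$$S(P,y)=-\sum_{j=1}^re_{B_{j-1}}\log P(B_j\mid B_{j-1}).$$

This proves both directions. ∎

*Proof of Corollary 4.* The posterior obtained by conditioning on $\mathcal G$ is Bayes calibrated by the tower property.

For the converse, put $\rho=e^{u(p')-u(p)}$. Bayes calibration for the uniform prior on $\{P,P'\}$ means that

$$\langle p',\varphi(\rho)\rangle=\langle p,\rho\,\varphi(\rho)\rangle$$

for all bounded Borel $\varphi$. The choice $\varphi=1$ gives Theorem 1(b), so $T_p$ is a projection.

Next take $p'=p(1+\epsilon f)$ with $f$ centred, and $\varphi(\rho)=(\rho-1)^2$. The terms of order $\epsilon^3$ give

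$$\langle p,(f-T_pf)(T_pf)^2\rangle=0.$$

Let $\mathcal A_p=R_p+\operatorname{span}\{1\}$, the range of the symmetric projection $f\mapsto T_pf+\langle p,f\rangle$. For $a\in R_p$, let $b$ be the component of $a^2$ orthogonal to $\mathcal A_p$. Taking $f=a+b$ gives $(b,b)_p=0$. Thus $\mathcal A_p$ is a weak-star closed algebra containing the constants.

By Lemma 3, $\mathcal A_p$ does not depend on $p$. Its indicators form a $\sigma$-field $\mathcal G$, and it equals $L^\infty(\mathcal G)$. Therefore $T_pf=\mathbb E_P[f\mid\mathcal G]-\mathbb E_Pf$. The rule $-\log\mathbb E_\nu[p\mid\mathcal G]$ has the same operator, so the two rules have the same derivative and are equivalent. ∎

### A.5 Proof of Theorem 3

We use the following result.

**Lemma 4 (Theorem 10.1 in van der Vaart, 1998).** *Let $\{Q_\theta\}$ be differentiable in quadratic mean at $\theta_0$, with score $\psi$ and nonsingular information $I_0$. Suppose that, for every $\epsilon>0$, there are uniformly consistent tests of $\theta_0$ against $\{|\theta-\theta_0|\ge\epsilon\}$. Let the prior satisfy A3. Then the total variation distance between the posterior law of $\sqrt n(\theta-\theta_0)$ and $\mathcal N(\Delta_n,I_0^{-1})$ tends to zero in $Q_{\theta_0}$-probability, where $\Delta_n=n^{-1/2}I_0^{-1}\sum_i\psi(Y_i)$.*

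**Part 1.** By A2, $p_\theta$ is $C^1$ in $L^1$, so the left side of (4) is $C^1$ in $(\lambda,\theta)$. Its derivative in $\lambda$ is $-\Gamma$, where $\Gamma=\mathbb E_\theta[gg^\top/q_\theta^2]$. Restricting this expectation to the cores shows that $\Gamma\succeq\beta\,\mathrm{Id}$.

By the implicit function theorem, $\lambda$ is $C^1$, with

$$\dot\lambda=\Gamma^{-1}\mathbb E_\theta\big[(g/q_\theta)s_\theta^\top\big].$$

It follows that $\nabla_\theta\log q_\theta=\dot\lambda^\top g/q_\theta=\psi_\theta$.

By (4), $Q_\theta=(q_\theta/q_{\theta_0})P_{\theta_0}$ is a probability distribution. The Bayes posterior of this model is $\pi_g$, and $Q_{\theta_0}=P_{\theta_0}$. Since $\beta\le q_\theta\le1$, the function $\sqrt{q_\theta/q_{\theta_0}}$ is differentiable in supremum norm. The model is thus differentiable in quadratic mean at $\theta_0$, with score $\psi_{\theta_0}$.

Moreover,
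$$Q_\theta(C_j)=P_{\theta_0}(C_j)\,\lambda_j(\theta)/\lambda_j(\theta_0).$$
By compactness and the hypothesis on $\lambda$, the vector of these probabilities stays bounded away from its value at $\theta_0$ when $|\theta-\theta_0|\ge\epsilon$. The empirical frequencies of the cores therefore provide uniformly consistent tests. Lemma 4 and the central limit theorem complete the proof.

**Part 2.** Let $\iota>0$ be a lower bound for the eigenvalues of $I(\theta)$ on $\Theta$, and set $\epsilon=\sqrt{\eta\iota}/2$.

For each $\theta$, there is a bounded Lipschitz $f:\mathcal X\to\mathbb R^d$ with $\|s_\theta-f\|_{L^2(P_\theta)}<\epsilon$. The same $f$ works on a neighbourhood of $\theta$, because

$$(s_\theta-f)\sqrt{p_\theta}=2\nabla_\theta\sqrt{p_\theta}-f\sqrt{p_\theta}$$

is continuous in $L^2$. By compactness, finitely many such functions suffice. Collect their coordinates in a vector $F$.

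The map $\theta\mapsto\mathbb E_\theta F$ is $C^1$. Its derivative is injective: for a unit vector $v$ and the function $f$ assigned to $\theta$,

$$\mathbb E_\theta\big[(v^\top f)(v^\top s_\theta)\big]\ge\sqrt\iota\,(\sqrt\iota-\epsilon)>0.$$

The map is therefore locally bi-Lipschitz. Bounded Lipschitz functions separate distributions, so by compactness we can append finitely many of them to $F$ and make the map injective on $\Theta$. It is then bi-Lipschitz on $\Theta$. Since $p_\theta$ is Lipschitz in $L^1$, there is $c>0$ with

$$|\mathbb E_\theta F-\mathbb E_{\theta'}F|\ge c\,\|p_\theta-p_{\theta'}\|_1\qquad\text{for all }\theta,\theta'\in\Theta.\tag{14}$$

Let $L_F$ be the Lipschitz constant of $F$. Choose $\delta$ so that $L_F\delta<\min(\epsilon,c)$.

Given a soft partition of mesh at most $\delta$, pick $x_j\in C_j$ and define

$$F^\theta=\sum_jF(x_j)\,\frac{\lambda_j(\theta)g_j}{q_\theta}.$$

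The weights in this sum are nonnegative and add up to one. The $j$-th weight vanishes outside $\{g_j>0\}$. Hence $|F-F^\theta|\le L_F\delta$ everywhere.

The coordinates of $F^\theta$ lie in the span of the $g_j/q_\theta$. It follows that $\|s_\theta-\psi_\theta\|_{L^2(P_\theta)}\le2\epsilon$. The matrix $I-I_g$ is the second moment of $s_\theta-\psi_\theta$, so

$$0\preceq I-I_g\preceq4\epsilon^2\,\mathrm{Id}\preceq\eta I.$$

Finally, suppose that $\lambda(\theta)=\lambda(\theta')$. Then $F^\theta=F^{\theta'}$. By (4), this function has mean $\sum_jF(x_j)\lambda_j(\theta)$ under both distributions. Thus

$$|\mathbb E_\theta F-\mathbb E_{\theta'}F|\le L_F\delta\,\|p_\theta-p_{\theta'}\|_1.$$

With (14), this forces $p_\theta=p_{\theta'}$, and so $\theta=\theta'$. ∎

### A.6 Proof of Theorem 4

By (4), $\mathbb E_{\theta_0}[q_\theta/q_{\theta_0}]=1$ for every $\theta$. Therefore

$$\frac{\pi(\theta_0)}{\pi_g(\theta_0\mid\mathbf Y_n)}=\int\prod_{i=1}^n\frac{q_\theta(Y_i)}{q_{\theta_0}(Y_i)}\,\pi(\theta)\,d\theta$$

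is a nonnegative martingale with mean one. By the maximal inequality, it reaches $1/\alpha$ with probability at most $\alpha$. This proves part 1.

For part 2, recall that $\beta\le q_\theta\le1$. Replacing $r$ observations changes the unnormalized posterior by a factor in $[\beta^r,\beta^{-r}]$. The same bound applies to its integral. ∎

### A.7 Proof of Theorem 5

Write $G=\nabla_\theta S_g(P_\theta,y)$, and let $\hat G_M$ be the plug-in estimate from $M$ simulations. We first show that

$$\hat G_M=G+\frac1M\sum_{i=1}^M\chi(\xi_i)+\varrho_M,\qquad\mathbb E\chi=0,\qquad\mathbb E|\varrho_M|^2=O(M^{-2}).\tag{15}$$

All constants are uniform in $y$, which enters (5) only through the probability vector $g(y)$.

Let $\Lambda=[\beta/2,2]^K$. For each simulation, regard

$$\Xi:\lambda\mapsto\big(g/\lambda^\top g,\ b_\lambda,\ L\big)$$

as an element of a Sobolev Hilbert space on $\Lambda$ which embeds in $C^3(\Lambda)$. Its norm is at most $C(1+L)$. Let $\bar\Xi$ be the batch average and $\delta_M=\|\bar\Xi-\mathbb E\Xi\|$. Expanding the fourth power gives $\mathbb E\delta_M^4=O(M^{-2})$.

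By the implicit function theorem, the root of (4) and the expression (5) are $C^2$ functions of $\bar\Xi$ near $\mathbb E\Xi$. Let $\chi$ be the derivative of the latter applied to $\Xi-\mathbb E\Xi$.

Let $\mathcal E$ be the event that every core has empirical frequency at least $\beta/2$. We distinguish three cases.

- On $\mathcal E$, if $\delta_M$ is below a small constant, Taylor's formula gives $|\varrho_M|\le C\delta_M^2$.
- On $\mathcal E$, suppose that $\delta_M$ exceeds this constant. The empirical root lies in $\Lambda$, and the matrix inverted in (5) is at least $(\beta/2)\mathrm{Id}$. Hence $|\hat G_M|\le C\bar L\le C'(1+\delta_M)$, where $\bar L$ is the batch average of $L$. Again $|\varrho_M|\le C''\delta_M^2$.
- Outside $\mathcal E$, either $\hat G_M=0$ or every core has frequency at least $1/M$. In both cases, $|\hat G_M|\le CM^4\bar L$. This event has exponentially small probability by Hoeffding's inequality. Its contribution to $\mathbb E|\varrho_M|^2$ is $O(M^{-2})$ by the Cauchy–Schwarz inequality.

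This proves (15).

Let $B_r$ be the term in braces in (6) when $N=r$. The constant and linear terms of (15) cancel in $B_r$, so $\mathbb E|B_r|^2=O(4^{-r})$. Thus $\sum_r\mathbb E|B_r|^2/\gamma_r<\infty$, and (6) has finite variance. Its expectation is

$$\mathbb E\hat G_m+\sum_{r\ge0}\big(\mathbb E\hat G_{2^{r+1}m}-\mathbb E\hat G_{2^rm}\big)=\lim_{M\to\infty}\mathbb E\hat G_M=G.$$

The expected number of simulations is

$$\sum_{r\ge0}\gamma_r2^{r+1}m=(3+\sqrt2)\,m<4.5\,m.$$

∎
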